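\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\depth{\operatorname{depth}}
\def\Der{\operatorname{Der}}
\def\Ext{\operatorname{Ext}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\n{\mathfrak{n}}
\def\pd{\operatorname{pd}}
\def\q{\mathfrak{q}}
\def\Tor{\operatorname{Tor}}

\begin{document}
\title[Injective dimensions of conormal modules]{Injective dimensions of conormal modules and Koszul homology in height three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a commutative Noetherian local ring and $I$ a nonzero proper ideal of finite projective dimension.
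We study two questions considered by Gheibi and Kimura, which ask whether $I$ has few generators when its conormal module or its first Koszul homology has finite injective dimension over $Q/I$.
For ideals of height at most three, we prove that the first condition forces $I$ to be a complete intersection, with no assumption on $Q$, and that the second forces $I$ to be an almost complete intersection when $Q$ is regular.
In arbitrary height, we obtain an obstruction to the first condition in the Tor algebra of $Q/I$.
\end{abstract}
\maketitle

\section{Introduction}

Every ring in this paper is commutative and Noetherian, and every module is finitely generated.
Let $(Q,\n,k)$ be a local ring, $I$ a nonzero proper ideal of finite projective dimension, and $R=Q/I$.
Write $H_1(I)$ for the first Koszul homology of a minimal system of generators of $I$.
Ferrand \cite{Fe} and Vasconcelos \cite{V} showed that $I$ is a complete intersection, that is, generated by a regular sequence, if $I/I^2$ is free over $R$.
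Briggs \cite{B} proved that it suffices for either $I/I^2$ or $H_1(I)$ to have finite projective dimension over $R$.

Much less is known when projective dimension is replaced by injective dimension.
Gheibi and Kimura \cite{GK} ask whether the implications
\begin{align}
\tag{i} \id_R(I/I^2)<\infty &\implies \text{$I$ is a complete intersection},\\
\tag{ii} \id_R H_1(I)<\infty &\implies \mu(I)\le \height I+1
\end{align}
hold, where $Q$ is regular in (i) and Gorenstein in (ii).
The first question goes back to Holanda and Miranda-Neto; see the introduction of \cite{GK}.
Among other results, Gheibi and Kimura prove (i) for licci ideals and for monomial ideals, (ii) for ideals of height two, and both implications when $\mu(I)\le\height I+2$.
As perfect ideals of height two are licci, three is the first height that their work leaves open.

Our main results answer both questions in height three over every regular local ring, whatever its characteristic.
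For (i), the ambient ring can in fact be arbitrary.

\begin{thm}{\rm [Theorem \ref{conormal}]}\label{Main 1}
Let $Q$ be a local ring, $I$ a nonzero proper ideal with $\pd_QI<\infty$ and $\height I\le3$, and $R=Q/I$.
Then $\id_R(I/I^2)<\infty$ if and only if $Q$ is Gorenstein and $I$ is a complete intersection.
\end{thm}

\begin{thm}{\rm [Theorem \ref{koszul}]}\label{Main 2}
Let $Q$ be a Gorenstein local ring, $I$ an ideal of height three with $\pd_QI<\infty$, and $R=Q/I$.
Suppose that $I$ has a minimal prime $\q$ such that $Q_\q$ is regular or $I_\q$ is a complete intersection.
If $\id_RH_1(I)<\infty$, then $\mu(I)\le4$.
\end{thm}

We do not settle either question in height at least four.
The main step toward Theorem \ref{Main 1} does work in every height, however.
The idea is that a minimal generator $fg$ of $I^2$ gives a minimal relation of the $Q$-module $I/I^2$.
If $I/I^2$ has finite injective dimension, this relation comes from the canonical module, and duality turns it into a nonzero product in the top degree of $\Tor^Q(R,k)$.
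This proves (i) for Golod rings; see Corollary \ref{any height}.
It also proves (i) for ideals of maximal minors of the largest possible grade, which removes the hypotheses in \cite[Remark 3.5]{GK} that $Q$ is regular and $R$ is generically Gorenstein.
In height three, we compare these products with the classification of Tor algebras due to Weyman \cite{W} and Avramov, Kustin, and Miller \cite{AKM}.

Section 2 fixes notation, states the known results that we use, and records the two questions.
Theorems \ref{Main 1} and \ref{Main 2} are proved in Section 3.
Section 4 treats determinantal ideals, and shows that the analogue of (i) fails for the normal module, the module of derivations, and the module of differentials.

\section{Notation and Motivation}

In this section and the next, $(Q,\n,k)$ is a local ring, $I$ is a nonzero proper ideal with $\pd_QI<\infty$, and $R=Q/I$.
In particular, $I$ contains a nonzerodivisor.

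\begin{dfn}\label{notation}
(1) The length and the minimal number of generators of a module $M$ are denoted by $\ell(M)$ and $\mu(M)$.
Its Betti numbers over $Q$ and over $R$ are $\beta_i^Q(M)$ and $\beta_i^R(M)$.
Canonical modules are denoted by $\omega_Q$ and $\omega_R$.

(2) Let $F$ be the minimal $Q$-free resolution of $R$, let $A=\Tor^Q(R,k)=F\otimes_Qk$ be the Tor algebra, and put $b_i=\dim_kA_i$.
We identify $A_1$ with $I/\n I$, and use the same letter for an element of $I$ and its class in $A_1$.

(3) Suppose that $I$ is perfect of grade $c$, and put $L=\Ext^c_Q(R,Q)$.
The minimal $Q$-free resolution of $L$ is $0\to F_0^*\to\cdots\to F_c^*\to0$, so $\Tor_i^Q(L,k)$ is the dual space $A_{c-i}^*$.
We set
$$
u(I)=\dim_k\bigl(A_1/\{f\in A_1\mid fA_{c-1}=0\}\bigr)\quad\text{and}\quad v(I)=\dim_k(A_1A_{c-1}).
$$

(4) Let $M$ be an $R$-module.
Take an exact sequence $0\to Z\to G\to M\to0$, where $G$ is $Q$-free and $Z\subseteq\n G$.
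Since $IG\subseteq Z$, multiplication $I\times G\to Z$ induces a $k$-bilinear map
$$
m_M\colon A_1\times M/\n M\longrightarrow Z/\n Z=\Tor_1^Q(M,k).
$$
Homomorphisms lift to these sequences, so $m_M$ is natural in $M$.
\end{dfn}

The next remark collects the results that we take from the literature.

\begin{rem}\label{facts}
(1) Suppose that $M$ is a nonzero $R$-module with $\id_RM<\infty$.
Then $R$ is Cohen--Macaulay by the solution of Bass' conjecture, and the intersection theorem gives $\dim Q\le\pd_QR+\dim R=\depth Q$; see \cite[Sections 9.4 and 9.6]{BH}.
Hence $Q$ is Cohen--Macaulay and $I$ is perfect of grade $c=\height I$.
If $Q$ has a canonical module, then $\omega_R\cong\Ext^c_Q(R,\omega_Q)\cong L\otimes_Q\omega_Q$.
In this case, by Sharp \cite{S}, the $R$-module $P=\Hom_R(\omega_R,M)$ satisfies
$$
\pd_RP<\infty,\qquad M\cong\omega_R\otimes_RP,\qquad \Tor^R_{i}(\omega_R,P)=0\ \text{ for } i>0.
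$$
Tensoring the minimal resolutions of $\omega_R$ and $P$, we get
$$
\mu(M)=\mu(\omega_R)\mu(P)\quad\text{and}\quad
\beta_1^R(M)=\beta_1^R(\omega_R)\mu(P)+\mu(\omega_R)\beta_1^R(P).
$$

(2) If $I/I^2$ or $H_1(I)$ has finite projective dimension over $R$, then $I$ is a complete intersection \cite[Theorems A and B]{B}.
The same conclusion therefore holds if $R$ is Gorenstein and one of these modules has finite injective dimension.

(3) Let $I$ be perfect of grade three and not a complete intersection.
By \cite[Theorem 2.1]{AKM} (see also \cite{W}), there are bases $\{e_i\}$, $\{f_i\}$, $\{g_i\}$ of $A_1$, $A_2$, $A_3$ whose nonzero products, up to graded commutativity, are given by one line of the following table.
$$
\begin{array}{ll}
\mathbf{T}: & e_1e_2=f_3,\quad e_2e_3=f_1,\quad e_3e_1=f_2;\\
\mathbf{B}: & e_1e_2=f_3,\quad e_1f_1=e_2f_2=g_1;\\
\mathbf{G}(r): & e_if_i=g_1\ \ (1\le i\le r);\\
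\mathbf{H}(p,q): & e_{p+1}e_i=f_i\ \ (1\le i\le p),\quad e_{p+1}f_{p+j}=g_j\ \ (1\le j\le q).
\end{array}
$$
We have $u(I)\le2$ outside the classes $\mathbf G(r)$.
Thus $u(I)\ge3$ implies $A_1^2=0$ and $v(I)=1$.

(4) If $Q$ is regular and $I$ is perfect of grade two, then every nonzero Koszul homology module of a system of generators of $I$ is maximal Cohen--Macaulay over $R$; see \cite{AH,Hu}.
\end{rem}

We now state the two questions precisely.

\begin{ques}\cite[Section 1]{GK}\label{Q1}
Let $Q$ be regular. Does $\id_R(I/I^2)<\infty$ imply that $I$ is a complete intersection?
\end{ques}

\begin{ques}\cite[Question 3.6]{GK}\label{Q2}
Let $Q$ be Gorenstein. If $H_1(I)$ is nonzero and $\id_RH_1(I)<\infty$, is $\mu(I)\le\height I+1$?
\end{ques}

The bound in Question \ref{Q2} cannot be lowered, since $H_1(I)\cong\omega_R$ when $R$ is Cohen--Macaulay and $\mu(I)=\height I+1$; see \cite{K}.
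By Remark \ref{facts}(2), the content of both questions lies in the case where $R$ is not Gorenstein.

\section{Main results}

We treat the conormal module first, and begin with two lemmas.
The first is an explicit form of the standard duality between $A$ and $\Tor^Q(L,k)$.

\begin{lem}\label{duality}
Suppose that $I$ is perfect of grade $c$, and let $f\in I$.
Then $m_L(f,-)\colon A_c^*\to A_{c-1}^*$ is the transpose of multiplication by $f$ from $A_{c-1}$ to $A_c$.
\end{lem}

\begin{proof}
Let $X$ be a $Q$-free DG algebra resolution of $R$ with $X_0=Q$; see \cite{T}.
As $F$ is minimal, there are chain maps $\iota\colon F\to X$ and $\pi\colon X\to F$ lifting the identity of $R$ such that $\pi\iota$ is the identity.
Choose $e\in X_1$ with $\partial e=f$, and define $\sigma(y)=\pi(e\,\iota(y))$ for $y\in F$.
Then $\partial\sigma+\sigma\partial=f$, and $\sigma\otimes_Qk$ is multiplication by $f$ on $A$.
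Since $F_{c+1}=0$, we have $\sigma_{c-1}\partial_c=f$ on $F_c$.
Hence $fx=\partial_c^*(\sigma_{c-1}^*(x))$ for every $x\in F_c^*$.
This says that $m_L(f,x)$ is the class of $\sigma^*_{c-1}(x)$ in $F_{c-1}^*\otimes_Qk$.
\end{proof}

\begin{lem}\label{pairing}
Put $C=I/I^2$, so that $C/\n C=A_1$, and let $f,g\in I$.
\begin{enumerate}[\rm(1)]
\item If $m_C(f,g)=0$, then $fg\in\n I^2$.
\item If $A_1^2=0$, then $m_C(f,g)=m_C(g,f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the kernel of $\partial\colon F_1\to I$.
The kernel of $F_1\to C$ is $Z'=Z+IF_1$, and $\partial(Z')=I^2$.
Choose $e_f,e_g\in F_1$ mapping to $f,g$.
Then $m_C(f,g)$ is the class of $fe_g$ in $Z'/\n Z'$.
If it is zero, then $fg=\partial(fe_g)\in\n I^2$, which proves (1).
The product of $f$ and $g$ in $A_2\cong Z/\n Z$ is the class of $fe_g-ge_f$.
If $A_1^2=0$, this element lies in $\n Z\subseteq\n Z'$, which proves (2).
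\end{proof}

The following proposition produces the products mentioned in the introduction.

\begin{prop}\label{products}
Suppose that $I$ is perfect of grade $c$ and that there is a surjection $L^{\oplus s}\to I/I^2$.
Then $u(I)\ge c$ and $s\cdot v(I)\ge c$.
\end{prop}

\begin{proof}
Put $C=I/I^2$ and $W=\{f\in A_1\mid fI\subseteq\n I^2\}$.
Let $J\subseteq I$ be an ideal generated by lifts of a basis of $A_1/W$.
Then $I^2=JI+\n I^2$, so $I^2=JI\subseteq J$ by Nakayama's lemma.
Thus $J$ has grade $c$, and therefore $\dim_k(A_1/W)\ge c$.

The given surjection induces a surjection $\phi\colon(A_c^*)^{\oplus s}\to A_1$.
By naturality, $m_C(f,\phi(x_1,\dots,x_s))=0$ whenever $m_L(f,x_i)=0$ for all $i$.

If $fA_{c-1}=0$, then $m_L(f,-)=0$ by Lemma \ref{duality}.
Hence $m_C(f,-)=0$, and $f\in W$ by Lemma \ref{pairing}(1).
This shows that $u(I)\ge\dim_k(A_1/W)$.

Next, let $Y\subseteq A_c^*$ be the space of linear forms vanishing on $A_1A_{c-1}$; it has codimension $v(I)$.
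Lemma \ref{duality} gives $m_L(-,x)=0$ for $x\in Y$, so $\phi(Y^{\oplus s})\subseteq W$ by Lemma \ref{pairing}(1).
This shows that $s\cdot v(I)\ge\dim_k(A_1/W)$.
\end{proof}

\begin{cor}\label{any height}
Put $c=\height I$. If $\id_R(I/I^2)<\infty$, then $I$ is perfect and $u(I)\ge c$; in particular, $A_1A_{c-1}\ne0$.
Consequently, Question \ref{Q1} has an affirmative answer when $I\subseteq\n^2$ and $R$ is Golod.
\end{cor}

\begin{proof}
We may assume that $Q$ is complete.
By Remark \ref{facts}(1), the ideal $I$ is perfect and $I/I^2\cong L\otimes_Q\omega_Q\otimes_QP$ for some module $P$.
So $I/I^2$ is a quotient of a direct sum of copies of $L$, and Proposition \ref{products} applies.
In the Golod case, all products of elements of positive degree in $A$ vanish.
Hence $c=1$, and a perfect ideal of grade one is principal.
\end{proof}

We need one more lemma for our first theorem.
It is well known (compare \cite{JL}), and we include its short proof.

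\begin{lem}\label{betti}
Let $S$ be a non-Gorenstein Cohen--Macaulay local ring with canonical module $\omega$.
Then $\beta_1^S(\omega)\ge\mu(\omega)$.
\end{lem}

\begin{proof}
After factoring out a maximal regular sequence, we may assume that $S$ is Artinian.
Put $r=\mu(\omega)\ge2$.
The first syzygy of $\omega$ has length $(r-1)\ell(S)$, so it would be free if it were generated by $r-1$ elements.
It is not free, because it is nonzero and annihilated by the socle of $S$.
\end{proof}

\begin{thm}\label{conormal}
Suppose that $\height I\le3$.
Then $\id_R(I/I^2)<\infty$ if and only if $Q$ is Gorenstein and $I$ is a complete intersection.
\end{thm}

\begin{proof}
Put $C=I/I^2$.
If $I$ is a complete intersection, then $C$ is a nonzero free $R$-module.
In that case $\id_RC<\infty$ exactly when $R$, or equivalently $Q$, is Gorenstein.
It remains to show that $\id_RC<\infty$ forces $I$ to be a complete intersection.

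We may assume that $Q$ is complete.
By Remark \ref{facts}(1), the ring $Q$ is Cohen--Macaulay, $I$ is perfect of grade $c=\height I$, and $C\cong\omega_R\otimes_RP$ with $\pd_RP<\infty$.
Put $a=\mu(P)$ and $r=\mu(\omega_R)$. Then
$$
r=b_c\,\mu(\omega_Q)\quad\text{and}\quad b_1=\mu(C)=ar.
$$
If $c=1$, then $I$ is principal.
If $c=2$, then $b_2$ divides $b_1=b_2+1$, so $b_1=2$.
In both cases $I$ is a complete intersection.

Let $c=3$, and assume that $I$ is not a complete intersection.
By Remark \ref{facts}(2), the ring $R$ is not Gorenstein.
We first show that $P$ is free.
Remark \ref{facts}(1), Lemma \ref{betti}, and the presentation $F_2\otimes_QR\to F_1\otimes_QR\to C\to0$ give
$$
ar+r\beta_1^R(P)\le\beta_1^R(C)\le b_2=b_1+b_3-1\le ar+r-1.
$$
Thus $\beta_1^R(P)=0$, and $C\cong L\otimes_QN$ with $N=\omega_Q^{\oplus a}$.

Let $G$ be the minimal $Q$-free resolution of $N$, and let $s$ be the rank of $G_0$.
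As $\pd_QL<\infty$ and $N$ is maximal Cohen--Macaulay, $\Tor^Q_i(L,N)=0$ for $i>0$.
Hence $F^*\otimes_QG$, suitably shifted, is the minimal $Q$-free resolution of $C$.
Its subcomplex $F^*\otimes_QG_0$ is a direct summand in each degree.
So the surjection $L^{\oplus s}=L\otimes_QG_0\to C$ induces a bijection on $\Tor_0^Q(-,k)$ and an injection on $\Tor_1^Q(-,k)$.
We may therefore write
$$
A_1=U_1\oplus\cdots\oplus U_s\quad\text{and}\quad \Tor_1^Q(C,k)\supseteq T_1\oplus\cdots\oplus T_s,
$$
where $U_i\cong A_3^*$ and $T_i\cong A_2^*$, in such a way that $m_C$ maps $A_1\times U_i$ to $T_i$ by a copy of $m_L$.

Proposition \ref{products} gives $u(I)\ge3$.
By Remark \ref{facts}(3), we have $A_1^2=0$ and $v(I)=1$, and then the same proposition gives $s\ge3$.
Let $f\in U_j$, and choose $i\ne j$.
For every $g\in U_i$, Lemma \ref{pairing}(2) yields
$$
m_C(f,g)=m_C(g,f)\in T_i\cap T_j=0.
$$
Hence $m_L(f,-)=0$, and $fA_2=0$ by Lemma \ref{duality}.
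Since the spaces $U_j$ span $A_1$, we obtain $u(I)=0$, a contradiction.
\end{proof}

We turn to the first Koszul homology.
The key point is to find the rank of $\Hom_R(\omega_R,H_1(I))$ when $I$ is not generically a complete intersection.
We do so by passing to a hyperplane, where lengths of Koszul homology can be computed.
The first part of the next lemma is a standard consequence of Remark \ref{facts}(4).

\begin{lem}\label{length}
Suppose that $Q$ is regular and $I$ is $\n$-primary.
Let $\boldsymbol f=f_1,\dots,f_n$ be any system of generators of $I$, and put $H=H_1(\boldsymbol f;Q)$.
\begin{enumerate}[\rm(1)]
\item If $\dim Q=2$, then $\ell(H)=(n-2)\ell(R)$.
\item If $\dim Q=3$ and $H\cong\omega_R^{\oplus a}$, then $a=n-3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $n\ge3$.
By the Hilbert--Burch theorem, the $f_i$ are the signed maximal minors of an $n\times(n-1)$ matrix $X$ over $Q$.
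Let $Y$ be a matrix of indeterminates of the same size, and put $Q'=Q[Y]_{(\n,Y)}$.
Let $\boldsymbol f'$ be the signed maximal minors of $X+Y$, and put $R'=Q'/(\boldsymbol f')$ and $H'=H_1(\boldsymbol f';Q')$.
As $X+Y$ is a generic matrix over $Q$, the ideal $(\boldsymbol f')$ is a perfect prime ideal of grade two in the regular ring $Q'$.
Thus $H'$ has rank $n-2$ over $R'$, and it is maximal Cohen--Macaulay by Remark \ref{facts}(4).
The entries of $Y$ form a system of parameters of $R'$, and hence an $R'$-regular sequence, with $R'/(Y)=R$.
It follows that $H\cong H'/(Y)H'$.
Comparing multiplicities with respect to $(Y)$ gives $\ell(H)=(n-2)\ell(R)$; see \cite[Section 4.7]{BH}.

(2) Choose $x\in\n\setminus\n^2$ and put $l=\ell(R/xR)>0$.
Since $R$ has finite length, $\ell(0:_Rx)=l$, and Matlis duality gives $\ell(\omega_R/x\omega_R)=l$.
There is an exact sequence
$$
0\to H/xH\to H_1(\boldsymbol f;Q/xQ)\to(0:_Rx)\to0.
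$$
By (1), its middle term has length $(n-2)l$.
Hence $al+l=(n-2)l$.
\end{proof}

\begin{thm}\label{koszul}
Suppose that $Q$ is Gorenstein and $\height I=3$, and that $I$ has a minimal prime $\q$ such that $Q_\q$ is regular or $I_\q$ is a complete intersection.
If $\id_RH_1(I)<\infty$, then $\mu(I)\le4$.
\end{thm}

\begin{proof}
Put $H=H_1(I)$ and $t=\mu(I)-3$.
By \cite[Theorem 3.7(3)]{GK}, Question \ref{Q2} has an affirmative answer when $\mu(I)\le\height I+2$.
So it suffices to derive a contradiction from $t\ge3$.
In this case $H\ne0$.
By Remark \ref{facts}(1), the ideal $I$ is perfect, $\omega_R\cong L$, and $H\cong\omega_R\otimes_RP$ with $\pd_RP<\infty$.
Put $a=\mu(P)$ and $r=\mu(\omega_R)=b_3$.
Remark \ref{facts}(2) shows that $r\ge2$.

As $P$ has a finite free resolution, it has a rank, which can be computed at $\q$.
If $I_\q$ is a complete intersection, then $(\omega_R)_\q\cong R_\q$ and $H_\q\cong R_\q^{\oplus t}$.
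If $Q_\q$ is regular, then Lemma \ref{length}(2) applies to $H_\q\cong\omega_{R_\q}\otimes_{R_\q}P_\q$.
In either case $P$ has rank $t$, and hence $a\ge t$.

Let $Z$ and $B$ be the modules of cycles and boundaries of degree one in the Koszul complex.
The module $Z$ has the minimal free resolution $0\to F_3\to F_2\to0$, and $H=Z/B$. Thus
$$
tr\le ar=\mu(H)\le b_2=t+r+2,
$$
which gives $(t-1)(r-1)\le3$.
Therefore $r=2$ and $t\in\{3,4\}$, and the inequality $2a\le t+4$ forces $a=t$.
A module of rank $t$ generated by $t$ elements is free, so $H\cong L^{\oplus t}$.
The exact sequence $0\to B\to Z\to H\to0$ now yields
$$
t(t+4)=tb_2=\beta_1^Q(H)\le\beta_1^Q(Z)+\mu(B)\le2+\binom{t+3}{2}.
$$
This reads $21\le17$ for $t=3$ and $32\le23$ for $t=4$, a contradiction.
\end{proof}

For regular rings, the two theorems combine as follows.

\begin{cor}\label{regular}
If $Q$ is regular and $\height I\le3$, then Questions \ref{Q1} and \ref{Q2} have affirmative answers.
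\end{cor}

\begin{proof}
Theorem \ref{conormal} answers Question \ref{Q1}.
Under the hypotheses of Question \ref{Q2}, the ideal $I$ is perfect and not principal, so its height is two or three.
These cases are \cite[Theorem 3.7(2)]{GK} and Theorem \ref{koszul}, respectively.
\end{proof}

\section{Examples}

We first apply Corollary \ref{any height} to a family of ideals of unbounded height.

\begin{ex}
Let $(Q,\n)$ be any local ring and $X$ an $m\times n$ matrix with entries in $\n$, where $2\le m<n$.
Suppose that the ideal $I$ of maximal minors of $X$ has grade $c=n-m+1$.
We show that $\id_{Q/I}(I/I^2)=\infty$.

The resolution $F$ is the Eagon--Northcott complex, which is obtained by specialization from that of a generic matrix over $\mathbb Z$.
In the generic case, the entries of $\partial_c^*$ are linear forms, and its cokernel is annihilated by the maximal minors, which have degree $m\ge2$.
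Comparing degrees and specializing, we get $IF_c^*\subseteq\n\,\partial_c^*(F_{c-1}^*)$, that is, $m_L=0$.
By Lemma \ref{duality} we have $A_1A_{c-1}=0$, and Corollary \ref{any height} gives the assertion.
\end{ex}

In the remaining examples, $k$ is a field of characteristic zero, and graded rings and modules are understood to be localized at the graded maximal ideal.
The next one shows that, in Theorem \ref{conormal}, the conormal module cannot be replaced by its dual or its bidual.

\begin{ex}
Let $S=k[x,y]$, and let $R=\bigoplus_iS_{4i}=k[z_0,\dots,z_4]/I$ be the homogeneous coordinate ring of the rational normal quartic.
Then $\height I=3$, and $\omega_R\cong\bigoplus_iS_{4i+2}$ needs three generators.
It is classical that the normal bundle of this curve is $\mathcal O_{\mathbb P^1}(6)^{\oplus3}$.
A graded reflexive $R$-module is recovered from its sheaf by taking twisted global sections.
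Since $6\equiv-6\equiv2\pmod4$, we obtain
$$
\Hom_R(I/I^2,R)\cong\omega_R^{\oplus3}\cong\Hom_R(\Hom_R(I/I^2,R),R).
$$
Thus both modules have finite injective dimension, although $R$ is not Gorenstein.
\end{ex}

\subsection*{Derivations and differentials}

Finally, we observe that finite injective dimension of the module of derivations or of differentials does not force the Gorenstein property either.

\begin{ex}
Let $S=k[x_1,\dots,x_d]$ with $d\ge2$, and let $R$ be its $(d+1)$st Veronese subring.
Write $M_j$ for the sum of the $S_i$ with $i\equiv j\pmod{d+1}$.
The extension $R\subseteq S$ is \'etale in codimension one, so every $k$-derivation of $R$ extends uniquely to $S$.
Hence $\Der_k(R)=\bigoplus_{i=1}^dM_1\,\partial/\partial x_i$.
On the other hand, $\omega_R\cong M_{-d}=M_1$, which needs $d$ generators.
So $\Der_k(R)\cong\omega_R^{\oplus d}$ has finite injective dimension, and $R$ is not Gorenstein.
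\end{ex}

\begin{ex}
Let $R=k[x,y]/(x,y)^2$, which is not Gorenstein.
The module $\Omega_{R/k}$ is generated by $dx$ and $dy$, with relations $x\,dx=y\,dy=x\,dy+y\,dx=0$.
It has length three, and its socle is spanned by $x\,dy$.
It therefore embeds in the injective hull of $k$, which also has length three.
Hence $\Omega_{R/k}$ is injective.
\end{ex}

\end{document}
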